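\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{application}{Application}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathfrak M}
\newcommand{\cL}{\mathcal L}
\newcommand{\IP}{I\!P}
\newcommand{\Th}{T\!h}

\begin{document}

\begin{center}
{\bf\large A Short Proof Of The Jin--Shelah Theorem\\
On The Isomorphism Property}\footnote{{\em Mathematics Subject
Classification} Primary 03H05, 03C50.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
In \S 1 we give a short proof of the theorem of Jin and Shelah that a
nonstandard universe has the isomorphism property exactly when its internally
presented models realize all second--order types consistent with them. The
Keisler--Shelah theorem, on which the original proof rests, is replaced by the
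identity map and one induction on formulas. In \S 2 we recover Schmerl's
extension to arbitrary cardinals.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Throughout, $V$ is the standard universe, a superstructure over a set
containing $\mathbb N$, and ${}^*V$ is a nonstandard universe. See [CK] for
these notions and for model--theoretic notation.

A model is {\em internally presented} when its base set is internal and each
symbol of its language has an internal interpretation. For an infinite
cardinal $\kappa$, Henson's {\em $\kappa$--isomorphism property} [H], written
$\IP_\kappa$, is the following statement about ${}^*V$:

\begin{quote}
in a language of size less than $\kappa$, elementarily equivalent internally
presented models are isomorphic.
\end{quote}

Jin and Shelah [JS] proved, for regular $\kappa<\beth_\omega$, that
$\IP_\kappa$ is equivalent to a principle which supplies external relations
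with prescribed first--order properties. With it they settled a question of
Ross [R] on infinite Loeb measure spaces. Schmerl [Sc], who named the principle
the $\kappa$--resplendence property, extended the equivalence to all $\kappa$.
He reports that Jin had also noticed this extension.

The step from $\IP_\kappa$ to the principle takes a few lines, and we keep the
argument of [JS] for it. The difficulty is in the converse. Given
$\A\equiv\B$, Jin and Shelah place the two models side by side and write down a
type saying that a new relation is an isomorphism between them. To see that
this type is consistent with the theory of the pair, they quote the
Keisler--Shelah theorem [Sh] that $\A$ and $\B$ have isomorphic ultrapowers.
There are familiar substitutes for that theorem, such as special models,
elementary chains and recursively saturated pairs (see [CK] and [BS]). Each of
them builds new models and then builds an isomorphism by going back and forth.

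Our proof of the converse does neither. We put a structure $\A\otimes\B$ on the
set $A\times B$, so that an isomorphism is just a subset satisfying certain
axioms. In $\A\otimes\A$ the diagonal is such a subset, and a direct
translation of formulas shows that $\A\otimes\A\equiv\A\otimes\B$. This is
already the required consistency. The argument uses no ultrapowers, no
saturation, and not even the compactness or L\"owenheim--Skolem theorem. It
needs the principle only for a unary predicate, where [JS] uses a binary one.

The idea of a type that describes an isomorphism is taken from [JS]. That
products of this kind preserve elementary equivalence is an easy special case
of the work of Mostowski [M] and of Feferman and Vaught [FV], and the induction
by which we prove it is classical in kind. What we contribute is the observation
that this elementary fact, applied to the diagonal, does all the work of the
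Keisler--Shelah theorem here. We know [Sc] only through its opening
paragraphs, so our comparison of proofs is with [JS] and with the substitutes
named above.

The proof of the Main Theorem is complete in \S 1 and does not depend on \S 2.

\section{Proof of the characterization}

Let $\cL$ be a first--order language and $X$ a new $n$--ary predicate symbol.
Following [JS], an {\em $n$--$\Delta^1_0(\cL)$ type} is a consistent set
$\Gamma(X)$ of sentences of $\cL\cup\{X\}$. Let $\A$ be an $\cL$--model with
base set $A$. The type is {\em consistent with} $\A$ if
$\Th(\A)\cup\Gamma(X)$ has a model. It is {\em realized} in $\A$ if
$(\A,S)\models\Gamma(X)$ for some $S\subseteq A^n$, which may be external.

\bigskip

\noindent{\bf Main Theorem} (Jin and Shelah)\quad {\em For an infinite
cardinal $\kappa<\beth_\omega$, these two conditions on ${}^*V$ are equivalent:

(1) $\IP_\kappa$;

(2) whenever $|\cL|<\kappa$ and $\A$ is an internally presented $\cL$--model,
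every $n$--$\Delta^1_0(\cL)$ type consistent with $\A$, for any $n$, is
realized in $\A$.}

\bigskip

In [JS] the cardinal $\kappa$ is also assumed regular, but this plays no role.
The two implications are Theorems 1 and 2.

\begin{theorem}
If $\kappa<\beth_\omega$, then (1) implies (2).
\end{theorem}

\noindent{\bf Proof:}\quad
Let $|\cL|<\kappa$, and let $\Gamma(X)$ be consistent with the internally
presented $\cL$--model $\A$. By the L\"owenheim--Skolem theorem,
$T=\Th(\A)\cup\Gamma(X)$ has a model of size at most $\kappa$. As
$\kappa<\beth_\omega$, we can take its base set in $V$. Apply $*$ to the base
set and to each interpretation. By transfer, the result is an internally
presented model $(\B,S)$ of $T$.

Now $\B\equiv\A$, so $\IP_\kappa$ gives an isomorphism from $\B$ onto $\A$. The
image of $S$ under it realizes $\Gamma(X)$ in $\A$.\quad$\square$

\begin{theorem}
Let $\kappa$ be any infinite cardinal. If (2) holds for $n=1$, then (1) holds.
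\end{theorem}

\noindent{\bf Proof:}\quad
Let $\A\equiv\B$ be internally presented $\cL$--models, where $|\cL|<\kappa$.
We may assume that $\cL$ has only relation symbols, since replacing functions
and constants by their graphs preserves internal presentation, elementary
equivalence and isomorphisms. Below, $R$ ranges over the symbols of $\cL$
{\em together with the equality symbol}.

Let $\cL'$ consist of two copies $R_1,R_2$ of each $R$, so that
$|\cL'|<\kappa$. For any $\cL$--model $\M$, let $\A\otimes\M$ be the
$\cL'$--model with base set $A\times M$ in which
\begin{align*}
R_1((a_1,b_1),\dots,(a_k,b_k))&\quad\text{iff}\quad\A\models R(a_1,\dots,a_k),\\
R_2((a_1,b_1),\dots,(a_k,b_k))&\quad\text{iff}\quad\M\models R(b_1,\dots,b_k).
\end{align*}
The model $\A\otimes\B$ is internally presented, by the internal definition
principle.

Let $X$ be unary, and let $\Gamma(X)$ consist of the sentences
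\begin{align*}
&\forall u\,\exists v\,(X(v)\wedge u=_iv)&&(i=1,2),\\
&\forall v_1\cdots\forall v_k\,\bigl(X(v_1)\wedge\dots\wedge X(v_k)\rightarrow
(R_1(\bar v)\leftrightarrow R_2(\bar v))\bigr)&&(\text{each }R).
\end{align*}
For a set $S\subseteq A\times M$, the first line says that $S$ has domain $A$
and range $M$. The second line says, when $R$ is equality, that $S$ is a
one--to--one function, and otherwise that $S$ preserves $R$ in both directions.
Thus $(\A\otimes\M,S)\models\Gamma(X)$ exactly when $S$ is the graph of an
isomorphism from $\A$ onto $\M$. In particular, the diagonal
$\{(a,a):a\in A\}$ realizes $\Gamma(X)$ in $\A\otimes\A$.

\bigskip

{\bf Claim:}\quad $\A\otimes\A\equiv\A\otimes\B$.

\bigskip

Granting the Claim, $\A\otimes\A$ with its diagonal is a model of
$\Th(\A\otimes\B)\cup\Gamma(X)$. So $\Gamma(X)$ is consistent with
$\A\otimes\B$. By (2) it is realized there, and hence $\A\cong\B$.

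\bigskip

Proof of Claim:\quad
We freeze the first coordinates and translate what remains into $\cL$. Since
$u=v$ is equivalent to $u=_1v\wedge u=_2v$ in every $\A\otimes\M$, we need only
consider $\cL'$--formulas built from the $R_i$ by $\neg$, $\wedge$ and
$\exists$. For such a formula $\theta$ and an assignment $s$ of elements of $A$
to the variables, define an $\cL$--formula $\theta^s$ by
\begin{align*}
R_1(\bar v)^s&=\top\text{ if }\A\models R(\bar v)[s],\text{ and }\bot
\text{ otherwise},\\
R_2(\bar v)^s&=R(\bar v),\\
(\neg\theta)^s&=\neg\theta^s,\\
(\theta\wedge\eta)^s&=\theta^s\wedge\eta^s,\\
(\exists v\,\theta)^s&=\bigvee\{\exists v\,\theta^{s(v/a)}:a\in A\}.
\end{align*}
Here $\top$ is a fixed valid sentence, $\bot$ is its negation, and $s(v/a)$ is
$s$ with the value at $v$ changed to $a$. The disjunction lists the members of
the set once each, in a fixed order.

That disjunction is finite, because for each $\theta$ the formula $\theta^s$
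takes only finitely many values as $s$ varies. Indeed, an atomic formula has at
most two values. If $\theta$ and $\eta$ have $m$ and $m'$ values, then
$\neg\theta$, $\theta\wedge\eta$ and $\exists v\,\theta$ have at most $m$,
$mm'$ and $2^m$ values respectively.

For every $\cL$--model $\M$ and every assignment $t$ in $M$ we have
\[
\A\otimes\M\models\theta[s,t]\quad\text{iff}\quad\M\models\theta^s[t],
\]
where $[s,t]$ assigns $(s(v),t(v))$ to $v$. This follows by induction on
$\theta$. The first four clauses are immediate, and the last one says that
choosing a witness in $A\times M$ amounts to choosing $a\in A$ and then a
witness in $M$.

The translation introduces no new free variables and does not depend on $\M$.
So if $\theta$ is a sentence and $s$ is any assignment, then $\theta^s$ is an
$\cL$--sentence, and $\A\equiv\B$ gives
\[
\A\otimes\A\models\theta\iff\A\models\theta^s\iff\B\models\theta^s
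\iff\A\otimes\B\models\theta.\quad\square
\]

\bigskip

\noindent{\bf Remarks:}\quad (1) By the two theorems, realizing the consistent
types in one unary predicate is as strong as realizing them in all arities.
(2) When $\cL$ is finite, so is the type in the last proof. Hence
$\IP_{\aleph_0}$ already follows from the case of condition (2) in which $\cL$
is finite, $X$ is unary and $\Gamma(X)$ is a single sentence.

\section{An application}

Theorem 2 puts no bound on $\kappa$. We now remove the bound from Theorem 1 as
well. The result and both of the claims in its proof are known (see [Sc]). We
include them to show that the general case, too, needs only elementary tools.

\begin{application}
Conditions (1) and (2) are equivalent for every infinite cardinal $\kappa$.
\end{application}

\noindent{\bf Proof:}\quad
Assume $\IP_\kappa$ with $\kappa\geq\beth_\omega$. In Theorem 1 the bound served
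only to produce an internally presented model of $T$, so it is enough to prove
Claim 2 below.

\bigskip

{\bf Claim 1:}\quad ${}^*V$ is $\kappa$--saturated.

Proof of Claim 1:\quad
Let $(D_j)_{j\in J}$, with $0<|J|<\kappa$, be internal subsets of an internal set
$D$, with the finite intersection property. If one of the finite intersections
is finite, then some point of it lies in every $D_j$. So suppose they are all
infinite. Take an internal $p\notin D$, and consider the internally presented
models
\[
(D;D_j)_{j\in J}\quad\text{and}\quad(D\cup\{p\};D_j\cup\{p\})_{j\in J}.
\]
Their reducts to a finite $J_0\subseteq J$ are isomorphic, since they differ
only by one point added to the infinite set $\bigcap_{j\in J_0}D_j$. The two
models are therefore elementarily equivalent, and so isomorphic by
$\IP_\kappa$. The point of $D$ that corresponds to $p$ lies in every $D_j$.

\bigskip

{\bf Claim 2:}\quad A consistent theory $T$ in a language of size less than
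$\kappa$ has an internally presented model.

Proof of Claim 2:\quad
Passing to graphs, and adding the axioms that say they are graphs, we may
assume the language is relational. Claim 1, applied to complements of points,
shows that $|{}^*\mathbb N|\geq\kappa$. So we can give the symbols $R$ distinct
labels $m_R\in{}^*\mathbb N$. Consider the pairs $(E,F)$ of internal sets with
$\emptyset\neq E\subseteq{}^*\mathbb N$ and
$F\subseteq{}^*(\mathbb N^{<\omega})$. Each pair codes an internally presented
model with base set $E$, in which $R(e_1,\dots,e_k)$ holds iff
$(m_R,e_1,\dots,e_k)\in F$.

For $\sigma\in T$, the set $D_\sigma$ of pairs that code a model of $\sigma$ is
internal. Any finitely many sentences of $T$ have a model $\M$ with
$M\subseteq\mathbb N$. Let $E={}^*M$, and let $F$ consist of the tuples
$(m_R,\bar e)$ for which $R$ occurs in those sentences and
$\bar e\in{}^*(R^{\M})$. By transfer, $(E,F)$ codes a model of those sentences.
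Thus the sets $D_\sigma$ have the finite intersection property. Since
$|T|<\kappa$, Claim 1 gives a pair that lies in all of them.\quad$\square$

\end{document}
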